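\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NE}{\overline{NE}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\heading}[1]{\medskip{\textbf{\sffamily{#1}}}}

\title[Mori fibre spaces for 3-folds in char $p$]{A short proof of the existence of Mori fibre spaces for 3-folds in char $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
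\thanks{2020 MSC: 14E30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birkar and Waldron that a dlt pair of dimension $3$
in char $p>5$ has a Mori fibre space if its log canonical divisor is not pseudo-effective.
On the way we reprove their cone, base point free and contraction theorems.
The main new ingredient is an elementary inequality coming from ruled surfaces. It replaces
the ACC theorems and the canonical bundle formulas of earlier arguments.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $k$ is an algebraically closed field of char $p>5$, all varieties are defined over $k$,
and boundaries may have real coefficients.

Building on Keel \cite{Keel} and Hacon--Xu \cite{HX}, Birkar \cite{B} constructed flips, birational
contractions and log minimal models for $3$-folds over $k$. He left open the existence of Mori fibre spaces,
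which was then established by Birkar and Waldron \cite{BW}. We give a simpler proof of their theorem
(Theorem \ref{t-Mfs}) and of the three results leading to it, all in their original generality.
Like \cite{BW}, we start from \cite{B}. No result of \cite{BW}, or of any later work on the log minimal model
program (LMMP), is used.

\heading{Cone theorem.}
The first task is to control the negative extremal rays.

\begin{thm}\label{t-cone}
Suppose $(X,B)$ is a projective $\Q$-factorial dlt pair of dimension $3$. There are countably many
rational curves $\Gamma_i$ on $X$ with these properties:

$(i)$ $\NE(X)=\NE(X)_{K_X+B\ge 0}+\sum_i\R_{\ge 0}[\Gamma_i]$;

$(ii)$ $0<-(K_X+B)\cdot\Gamma_i\le 6$;

$(iii)$ if $A$ is an ample $\R$-divisor, then $K_X+B+A$ is negative on only finitely many $\Gamma_i$;

$(iv)$ the rays $\R_{\ge0}[\Gamma_i]$ have no accumulation point in $\NE(X)_{K_X+B<0}$.
\end{thm}

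This is \cite[Theorem 1.1]{BW}, and weaker forms appear in \cite{Keel} and \cite{CTX}. We prove it in
Section \ref{s-cone} with one argument for all rays of fibre type and one for all birational rays.

\heading{Base point freeness.}
Most of the difficulty in constructing Mori fibre spaces lies in the next statement.

\begin{thm}\label{t-bpf}
Suppose $(X,B)$ is a projective klt pair of dimension $3$, $X\to Z$ is a projective contraction, and
$L$ is a nef$/Z$ $\R$-Cartier divisor. If $L-(K_X+B)$ is nef and big$/Z$, then $L$ is semi-ample$/Z$.
\end{thm}

This is \cite[Theorem 1.2]{BW}. For big $\Q$-divisors it is due to Birkar \cite{B} and Xu \cite{Xu}.
The hard remaining case is that of nef dimension two. There $L$ is birationally the pullback of a nef
divisor $D$ on a surface, and one must show first that $D$ is big and then that it is semi-ample.

In \cite{BW}, bigness comes from ACC for lc thresholds, a second ACC theorem for fibrations, and
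uniform estimates along sequences of flips, which in turn require lifting curves to resolutions.
Waldron's extension to imperfect fields \cite{W2} keeps this strategy. Witaszek \cite{Wi} obtains bigness
from a canonical bundle formula on a purely inseparable cover of the base, extending a formula of
\cite{CTX} which rests on moduli of pointed curves. We use instead the identity $K_{P/C}^2=0$ for a
$\PP^1$-bundle $P$ over a curve $C$. It gives an inequality (Proposition \ref{p-inequality}) from which bigness
follows by adjunction and Riemann--Roch on surfaces. This step involves no LMMP for $3$-folds.

Semi-ampleness is proved in \cite{BW} by an induction over dlt pairs, using maps to algebraic spaces.
Waldron \cite{W1} later showed that one can instead contract the surfaces on which $L$ is trivial, as in the proof of abundance in
characteristic $0$. His argument uses the termination theorem of \cite{BW},
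algebraic spaces and Chow varieties. We borrow his idea, but need only one log minimal model and one
hyperplane section (Proposition \ref{p-n=2}).

\heading{Contraction theorem.}
As usual, the two theorems above give contractions \cite[Theorem 1.3]{BW}.

\begin{thm}\label{t-contraction}
Suppose $(X,B)$ is a projective $\Q$-factorial dlt pair of dimension $3$ and $X\to Z$ is a projective
contraction. Every $K_X+B$-negative extremal ray$/Z$ has a projective contraction $X\to T/Z$.
\end{thm}

\heading{Mori fibre spaces.}
The main theorem is \cite[Theorem 1.7]{BW}. In it $X$ and $Z$ are only quasi-projective.

\begin{thm}\label{t-Mfs}
Suppose $(X,B)$ is a dlt pair of dimension $3$ and $X\to Z$ is a projective contraction such that
$K_X+B$ is not pseudo-effective$/Z$. Then a Mori fibre space of $(X,B)$ over $Z$ exists. When $X$ is
$\Q$-factorial, it can be obtained as the end product of an LMMP$/Z$ on $K_X+B$.
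\end{thm}

Theorems \ref{t-bpf}, \ref{t-contraction} and \ref{t-Mfs} are proved in Section \ref{s-main}.
We scale by an ample divisor with linearly independent coefficients, a device found in
\cite[Section 6]{HH} and \cite{Ko3}. As a result we need neither finiteness of minimal models nor
termination for arbitrary scaling divisors \cite[Theorems 1.4--1.6]{BW}, and we do not reprove these.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Pairs and their models}\label{ss-models}
Our conventions for pairs, log discrepancies $a(P,X,B)$ and singularities are those of \cite[Section 2]{B},
where log resolutions and the negativity lemma can also be found. For a nef divisor $L$ on a projective variety $X$,
we write $L^\perp$ for the face of $\NE(X)$ on which $L$ vanishes. A curve is \emph{$L$-trivial} if its class is in
$L^\perp$. The birational transform of a divisor $B$ on a model $Y$ is denoted by $B_Y$ unless we say otherwise.

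Let $(X,B)$ be a pair projective over $Z$. Let $X\bir Y/Z$ be a birational map whose inverse contracts no divisor,
where $(Y,B_Y)$ is also a pair projective over $Z$. Consider the inequalities
\begin{equation}\label{e-discrep}
a(P,X,B)\le a(P,Y,B_Y).
\end{equation}
We call $Y$ a \emph{weak lc model}$/Z$ if $K_Y+B_Y$ is nef$/Z$ and \eqref{e-discrep} holds for all prime divisors
$P$ on $X$. It is a \emph{log minimal model} if moreover $(Y,B_Y)$ is $\Q$-factorial dlt and \eqref{e-discrep} is strict for
the contracted $P$. We call $Y$ a \emph{Mori fibre space}$/Z$ if it has a $K_Y+B_Y$-negative extremal projective contraction
$Y\to T/Z$ with $\dim T<\dim Y$, and \eqref{e-discrep} holds for all prime divisors $P$ over $X$, strictly for those on $X$
which are contracted.

By the negativity lemma, if $Y$ is a weak lc model, then on a common resolution the pullback of $K_X+B$ equals
the pullback of $K_Y+B_Y$ plus an effective exceptional$/Y$ divisor. Moreover, for any two weak lc models $Y,Y'$, the divisors
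$K_Y+B_Y$ and $K_{Y'}+B_{Y'}$ have the same pullback.

\subsection{The birational part of the LMMP}
The next theorem lists all that we assume about the LMMP for $3$-folds.

\begin{thm}[\cite{B}]\label{t-B}
Let $(X,B)$ be a pair of dimension $3$.
\begin{enumerate}
\item If $(X,B)$ is klt, then $X$ has a small $\Q$-factorialization. If in addition $X\to Z$ is a projective
contraction and $K_X+B$ is pseudo-effective$/Z$, then there is a log minimal model of $(X,B)$ over $Z$.
\item If $(X,B)$ is projective klt, $B$ and $L$ are $\Q$-divisors, and both $L$ and $L-(K_X+B)$ are nef and big, then
$L$ is semi-ample.
\item Let $(X,B)$ be projective $\Q$-factorial dlt, and let $R$ be a $K_X+B$-negative extremal ray with $N\cdot R=0$ for
some nef and big $\R$-divisor $N$. Then $R$ has a projective birational contraction, and the flip exists if
this contraction is small. The divisorial contraction or flip yields a $\Q$-factorial dlt pair.
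\item If $(X,B)$ is projective $\Q$-factorial dlt, then an LMMP on $K_X+B$ terminates provided each of its
rays is negative on some component of the transform of $\rddown{B}$.
\end{enumerate}
\end{thm}

In \cite{B}, (1) is Theorems 1.6 and 1.2, (2) is Theorem 1.4, (3) is Theorems 1.5 and 1.1, and (4) is a case of
special termination, Proposition 5.5. Part (3) is stated there for rational $N$. To reduce to that case, take a boundary
$\Delta\sim_\R B+mN+A$ with $m$ large and $A$ small and ample. Then $K_X+\Delta$ is big and negative on $R$, so
$R$ has a rational nef and big supporting divisor by \cite[3.2]{B}.

\subsection{Perturbing boundaries}\label{ss-perturb}
Let $X$ be a projective $\Q$-factorial $3$-fold. We use three standard facts.
\begin{enumerate}
\item If $(X,B)$ is dlt, then $(X,(1-\eta)B)$ is klt for $0<\eta\le 1$.
\item If $(X,B)$ is dlt and $A$ is ample, then there is $\Delta\sim_\R B+A$ with $(X,\Delta)$ klt. This follows from (1) and
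Bertini's theorem on a log resolution (cf. \cite[Lemma 9.2]{B}).
\item If $(X,\Delta)$ is klt and $\Delta$ is big, then by Kodaira's lemma $\Delta\sim_\R B+A$ with $(X,B)$ klt and $A$ ample.
\end{enumerate}
The same statements hold with $\Q$-divisors and $\sim_\Q$.

\subsection{Surfaces}\label{ss-surfaces}
Let $S$ be a prime divisor on a normal $3$-fold $X$, and let $\Theta\ge0$ be an $\R$-divisor not containing $S$ such that
$K_X+S+\Theta$ is $\R$-Cartier. By \emph{adjunction} \cite[Section 4.1]{Ko2}, the pullback of $K_X+S+\Theta$ to the
normalization $S^\nu$ is $K_{S^\nu}+\Theta_{S^\nu}$ with $\Theta_{S^\nu}\ge 0$. Hence its pullback to the minimal
resolution $\tilde S$ of $S^\nu$ is $K_{\tilde S}+\Theta_{\tilde S}$ with $\Theta_{\tilde S}\ge0$.
Where $X$ and $S$ are smooth, these divisors are just $\Theta|_S$. If $(X,S+\Theta)$ is lc, then $\Theta_{S^\nu}$ is a boundary.

If $(S,\Theta)$ is a projective pair of dimension $2$, then each $K_S+\Theta$-negative extremal ray is generated by
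a rational curve $\Gamma$ with $-(K_S+\Theta)\cdot\Gamma\le3$ \cite[Proposition 3.15]{T}.

\subsection{Bend and break}\label{ss-bb}
Let $C$ be a smooth projective curve in the smooth locus of a normal projective $3$-fold $X$, with $K_X\cdot C<0$,
and let $M$ be a nef $\R$-divisor. By \cite[II.5.8]{Ko1}, each point of $C$ lies on a rational curve $\Gamma$ with
$$
M\cdot\Gamma\le 6\,\frac{M\cdot C}{-K_X\cdot C}.
$$

\subsection{Nef reduction maps}\label{ss-nef-red}
Let $k$ be uncountable and let $L$ be a nef divisor on a normal projective variety $X$. By
\cite{BCE} and \cite[Theorem 2.9]{CTX}, there are a dense open set $U\subseteq X$ and a proper contraction $f\colon U\to Z^\circ$
with two properties: $L$ is numerically trivial on the very general fibres, and every $L$-trivial curve through a very
general point of $X$ lies in a fibre. The \emph{nef dimension} of $L$ is $n(L)=\dim Z^\circ$.

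\subsection{Semi-ample divisors}\label{ss-semiample}
A line bundle with finite base locus on a normal projective variety is semi-ample, by Zariski's theorem
\cite[Theorem 6.2]{Z}. If $g\colon T\to Z$ is a surjective morphism of normal projective varieties and $D$ is a
$\Q$-Cartier $\Q$-divisor with $g^*D$ semi-ample, then $D$ is semi-ample. This follows by taking the Stein factorization
and norms of sections (cf. \cite[Lemma 2.10]{Keel}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational curves and the cone theorem}\label{s-cone}

The first lemma is a quantitative form of \cite[Theorem 1.11]{B} (see also \cite[Corollary 1.5]{CTX}).
The use of bend and break for this purpose is due to Birkar, and M$^{\rm c}$Kernan found the result independently.

\begin{lem}\label{l-non-big}
Let $(X,B)$ be a projective $\Q$-factorial pair of dimension $3$ and $A$ an ample $\R$-divisor. Assume that
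$L=K_X+B+A$ is nef but not big. Then a general point of $X$ lies on an $L$-trivial rational curve $\Gamma$ with
$-(K_X+B)\cdot\Gamma\le6$.
\end{lem}
\begin{proof}
Curves of $A$-degree at most $7$ have only finitely many numerical classes. So we can fix
$\epsilon\in(0,\frac17)$ such that, for every curve $\Gamma$,
$$
\Big(A+\frac1\epsilon L\Big)\cdot\Gamma\le\frac6{1-\epsilon}
\quad\text{implies}\quad L\cdot\Gamma=0\ \text{ and }\ A\cdot\Gamma\le6 .
$$
Since $L^3=0$, for $t>0$ we have
$$
L\cdot(L+tA)^2=2tL^2\cdot A+t^2L\cdot A^2<2tA\cdot(L+tA)^2 .
$$
Take $2t=\epsilon^2$ and approximate $L+tA$ by an ample $\Q$-divisor. This gives a very ample $H$ with
$L\cdot H^2<\epsilon^2A\cdot H^2$. The intersection $C$ of two general members of $|H|$ is a smooth curve in the smooth
locus of $X$, and such curves cover a dense open set. They satisfy
$$
-K_X\cdot C\ge(A-L)\cdot C>(1-\epsilon^2)A\cdot C,\qquad
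\Big(A+\frac1\epsilon L\Big)\cdot C<(1+\epsilon)A\cdot C .
$$
Now apply \ref{ss-bb} with $M=A+\frac1\epsilon L$.
\end{proof}

The second lemma streamlines the argument given for flipping rays in \cite[Section 3]{BW}. Working over the graph
shortens it and covers divisorial rays at the same time.

\begin{lem}\label{l-big}
In the situation of Theorem \ref{t-B}(3), $R$ is generated by a rational curve $\Gamma$ with $-(K_X+B)\cdot\Gamma\le3$.
\end{lem}
\begin{proof}
We may assume $(X,B)$ is klt. Indeed, given that case, a rational curve of least degree in $R$ satisfies the bound
for $(1-\eta)B$ for all small $\eta>0$, hence for $B$.

Let $X\to Z$ be the contraction of $R$. Let $X^+$ be $Z$ in the divisorial case and the flip otherwise, and let $V$ be the
normalized graph of $X\bir X^+$. Take a log resolution $W$ of $(X,B)$ and of $(X^+,B_{X^+})$, so that $W$ maps to $V$.
Let $B_W$ be the transform of $B_{X^+}$ plus the reduced exceptional divisor of $W\to X^+$. As $(X,B)$ is klt, $K_W+B_W$ is the pullback
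of $K_X+B$ plus an effective divisor $E_W$ whose components are exactly the exceptional$/X^+$ prime divisors.

An LMMP$/V$ on $K_W+B_W$ is thus an LMMP on $E_W$, and $\Supp E_W\subseteq\rddown{B_W}$. By Theorem \ref{t-B}(3) and (4),
it can be run and it ends with a model $Y$ on which $E_Y$ is nef$/V$. Denote the induced morphisms by $\alpha\colon Y\to X$ and
$\beta\colon Y\to X^+$, and let $B_Y$ be the transform of $B_W$. Then
$$
K_Y+B_Y=\alpha^*(K_X+B)+E_Y .
$$
Since $X^+\bir X$ is not a morphism, $\beta$ is not an isomorphism. Since $X^+$ is $\Q$-factorial, $\beta$
contracts a divisor, so $E_Y\ne0$. By the negativity lemma, $E_Y\cdot R'<0$ for some extremal ray $R'$ of $\NE(Y)$ over $X^+$.
This ray is not over $V$, hence not over $X$. As it is over $Z$, we get $\alpha_*R'=R$. In particular
$(K_Y+B_Y)\cdot R'<0$.

Pick a component $S$ of $E_Y$ with $S\cdot R'<0$. Curves outside $S$ meet it nonnegatively, so $R'$ lies in the image of
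$\NE(S^\nu)$. Being extremal, it is the image of an extremal ray of $\NE(S^\nu)$. Since $S\subseteq\rddown{B_Y}$,
\ref{ss-surfaces} gives a rational curve $\Gamma'$ generating $R'$ with
$$
-3\le(K_Y+B_Y)\cdot\Gamma'<\alpha^*(K_X+B)\cdot\Gamma'\le (K_X+B)\cdot\alpha(\Gamma').
$$
Take $\Gamma=\alpha(\Gamma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cone}]
Let $R$ be a $K_X+B$-negative ray which is \emph{exposed}, that is, $R=L^\perp$ for a nef $\R$-divisor $L$.
After replacing $L$ by a large multiple, $L-(K_X+B)$ is ample by Kleiman's criterion. By Lemma \ref{l-big} if $L$ is big, and by
Lemma \ref{l-non-big} if not, $R$ is generated by a rational curve $\Gamma$ with $-(K_X+B)\cdot\Gamma\le6$.

If $A$ is ample and $(K_X+B+A)\cdot R<0$, then $A\cdot\Gamma<6$. So there are only finitely many
exposed $K_X+B+A$-negative rays. By Straszewicz's theorem \cite[Theorem 18.6]{R}, applied to a compact slice of $\NE(X)$,
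every extremal ray is a limit of exposed rays. Hence every $K_X+B+A$-negative extremal ray is one of these
finitely many exposed rays.

Letting $A$ tend to $0$, we see that the $K_X+B$-negative extremal rays are all exposed and are countable in number.
Choose one curve $\Gamma_i$ as above in each. We have proved $(ii)$ and $(iii)$, and $(iii)$ implies $(iv)$.
Finally $(i)$ holds because $\NE(X)$ is the convex hull of its extremal rays.
\end{proof}

\begin{rem}\label{r-cone}
(1) The proof shows that every $K_X+B$-negative extremal ray equals $L^\perp$ for some nef $L$ with $L-(K_X+B)$ ample.

(2) If $(X,\Delta)$ is projective $\Q$-factorial klt of dimension $3$ and $\Delta$ is big, then there are only finitely many
$K_X+\Delta$-negative extremal rays. This follows from $(iii)$ and \ref{ss-perturb}(3).
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log divisors of nef dimension two}\label{s-two}

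\subsection{The setting}\label{ss-setting}
In this section and the next, $k$ is uncountable, $(X,B)$ is a projective $\Q$-factorial klt pair of dimension $3$
with $B$ rational, $A$ is an ample $\Q$-divisor, and
$$
L=K_X+B+A
$$
is nef. Fix $\Delta\sim_\Q B+A$ with $(X,\Delta)$ klt. Changing $A$ up to $\Q$-linear equivalence, we assume $L=K_X+\Delta$.
In this section we also assume $n(L)=2$.

We first descend $L$ to a surface. The construction is standard (cf. \cite[Proposition 2.1]{Ka} and \cite[Section 5]{BW}).
We do not resolve the total space, and this is what gives property (3).

\begin{lem}\label{l-descend}
There exist a birational morphism $\phi\colon W\to X$ from a normal projective variety, a contraction $h\colon W\to Z$
with one-dimensional fibres onto a smooth projective surface, and a nef $\Q$-divisor $D$ on $Z$ such that
\begin{enumerate}
\item over a dense open set $Z^\circ\subseteq Z$, $h$ is smooth with fibres $\PP^1$, and $\phi$ is an open immersion on $h^{-1}Z^\circ$;
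\item $\phi^*L\sim_\Q h^*D$;
\item $h$ maps every exceptional prime divisor of $\phi$ onto a $D$-trivial curve;
\item no $D$-trivial curve passes through a very general point of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\colon U\to Z^\circ$ be as in \ref{ss-nef-red}. Its generic fibre is a regular curve on which $L$ has degree $0$,
so $K_X$ has negative degree on it. This curve is therefore a conic, and it is smooth as $p\neq2$ (cf. \cite[Lemma 6.5]{CTX}).
Shrink $Z^\circ$ so that it is smooth and $f$ is smooth with fibres $\PP^1$.

The fibres of $f$ define a morphism from $Z^\circ$ to the Hilbert scheme of $X$. Extend it to a smooth projective surface
$Z\supseteq Z^\circ$, and let $W$ be the normalization of the closure of $U$ in $X\times Z$. This closure lies in a flat family
of curves over $Z$, so the fibres of $h$ have dimension one. Since $f$ is proper, $h^{-1}Z^\circ=U$, which gives (1).

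A divisor of degree $0$ on a smooth conic is principal, so $\phi^*L\sim_\Q G$ with $G$ vertical$/Z$.
Each component of $G$ maps onto a curve. Since $G$ is nef, Zariski's lemma shows that over the generic point of such a curve,
$G$ is a rational multiple of the fibre. Thus $G=h^*D$ for a $\Q$-divisor $D$, which must be nef. This is (2).

An exceptional prime divisor $P$ of $\phi$ is vertical$/Z$ by (1). It contains a curve contracted by $\phi$.
As $W\to X\times Z$ is finite, $h$ does not contract this curve. Its image is therefore $h(P)$, and it is $D$-trivial by (2).
This is (3).

Finally, the fibre over a very general $z\in Z^\circ$ contains a very general point $x$ of $X$. If $z$ were on a
$D$-trivial curve $C$, then a curve through $x$ dominating $C$ would be $L$-trivial, contrary to \ref{ss-nef-red}.
\end{proof}

\subsection{An inequality from ruled surfaces}
Let $F$ be a general fibre of $h$, which we also view as a curve on $X$. Call a prime divisor $S$ on $X$
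\emph{horizontal} if $S\cdot F>0$. The following inequality is our substitute for a canonical bundle formula.
It requires no separability of the horizontal divisors over $Z$.

\begin{prop}\label{p-inequality}
Let $\sum b_iS_i$ be the horizontal part of $\Delta$. Then
$$
2(D-K_Z)\cdot D\ \ge\ \sum b_i\,\frac{S_i^2\cdot L}{S_i\cdot F}.
$$
\end{prop}
\begin{proof}
\emph{Step 1.} We restrict to a surface. By Lemma \ref{l-descend}(3), there is a divisor $\Sigma\ge0$ on $Z$ such that
$$
D\cdot\Sigma=0\qquad\text{and}\qquad \Theta:=\phi^*K_X-K_W+h^*\Sigma\ge0 .
$$
Note that $\Theta$ is vertical$/Z$. Let $C$ be a general member of any very ample linear system on $Z$. Then $T=h^*C$ is a prime divisor,
because each of its components dominates $C$ and its general fibre over $C$ is $\PP^1$. Let $\tilde T$ be the minimal
resolution of the normalization of $T$. Adjunction for $K_W+T+\Theta$ gives
$$
K_{\tilde T}+\Theta_{\tilde T}\equiv\big(\phi^*K_X+h^*(C+\Sigma)\big)|_{\tilde T}
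$$
with $\Theta_{\tilde T}\ge 0$, and $\Theta_{\tilde T}$ is vertical$/C$ by Lemma \ref{l-descend}(1).
Add $\phi^*\Delta|_{\tilde T}$ to both sides and subtract the pullback of $K_C=(K_Z+C)|_C$. We get
\begin{equation}\label{e-surface}
K_{\tilde T/C}+V+\sum b_iG_i\equiv aF,\qquad a=(D+\Sigma-K_Z)\cdot C,
\end{equation}
where $G_i=\phi^*S_i|_{\tilde T}$ and $V$ is effective and vertical$/C$.

\medskip
\emph{Step 2.} Contracting $(-1)$-curves in the fibres, we obtain a birational morphism $\mu\colon\tilde T\to P$ onto a
$\PP^1$-bundle over $C$. Put $\xi=-K_{P/C}$. The classes $\xi,F$ form a basis of $N^1(P)$, with
$$
\xi^2=F^2=0,\qquad \xi\cdot F=2 .
$$
Hence $G^2=(G\cdot F)(G\cdot\xi)$ for every class $G$ on $P$. Pushing forward by $\mu$ does not decrease
self-intersections, so
$$
\xi\cdot\mu_*G_i=\frac{(\mu_*G_i)^2}{S_i\cdot F}\ge\frac{G_i^2}{S_i\cdot F}=\frac{(\phi^*S_i)^2\cdot h^*C}{S_i\cdot F}.
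$$
Now push \eqref{e-surface} down to $P$ and intersect with $\xi$. Since $\xi^2=0$ and $\xi\cdot\mu_*V\ge0$,
$$
2(D+\Sigma-K_Z)\cdot C\ \ge\ \sum b_i\,\frac{(\phi^*S_i)^2\cdot h^*C}{S_i\cdot F}.
$$
Both sides are linear in the class of $C$, so the inequality holds for every nef class in place of $C$.
Apply it to $D$, and use $D\cdot\Sigma=0$ and $h^*D\sim_\Q\phi^*L$.
\end{proof}

\begin{prop}\label{p-big}
The divisor $D$ is big.
\end{prop}
\begin{proof}
Suppose that $D^2=0$. We claim that
\begin{equation}\label{e-KD}
K_T\cdot g^*D\ge0
\end{equation}
for every surjective morphism $g\colon T\to Z$ from a smooth projective surface. Put $M=g^*D$ and assume $K_T\cdot M<0$.
For $m>0$ sufficiently divisible, $K_T-mM$ has negative intersection with the nef divisor $M$, so $h^2(mM)=0$. By Riemann--Roch,
$$
h^0(mM)\ge\chi(\mathcal O_T)-\tfrac m2K_T\cdot M\ge2
$$
when $m$ is also large. The members of $|mM|$ then cover $T$, and their components are $M$-trivial because $M$ is nef and $M^2=0$.
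This contradicts Lemma \ref{l-descend}(4) and proves the claim.

Let $S$ be a horizontal prime divisor on $X$, and let $b<1$ be its coefficient in $B$. Let $\tilde S$ be the minimal resolution
of its normalization. The number $K_{\tilde S}\cdot L|_{\tilde S}$ is unchanged if we blow up $\tilde S$ until it maps to $W$.
So it is nonnegative by \eqref{e-KD}. Moreover $L^2\cdot S=(D^2)(S\cdot F)=0$. By adjunction,
$$
0\le K_{\tilde S}\cdot L|_{\tilde S}\le\big(K_X+B+(1-b)S\big)\cdot S\cdot L=(1-b)S^2\cdot L-A\cdot S\cdot L .
$$
By Lemma \ref{l-descend}(4), $D\not\equiv0$. As $S$ dominates $Z$, the nef divisor $L|_S$ is not numerically trivial,
so $A\cdot S\cdot L>0$. Therefore $S^2\cdot L>0$.

Since $\Delta\cdot F=2$, the horizontal part of $\Delta$ is not zero. Proposition \ref{p-inequality} now gives $K_Z\cdot D<0$.
This contradicts \eqref{e-KD} for $T=Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
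\section{Semi-ampleness of log divisors}\label{s-semiample}

We keep the setting of \ref{ss-setting}.

\begin{prop}\label{p-n=2}
If $n(L)=2$, then $L$ is semi-ample.
\end{prop}
\begin{proof}
\emph{Step 1.} Take $\phi,h,D$ as in Lemma \ref{l-descend}. By Proposition \ref{p-big}, $D$ is nef and big.
So there are finitely many $D$-trivial curves, and their intersection matrix is negative definite.
Choose a $\Q$-divisor $N\ge0$ supported on these curves and negative on each of them ($N=0$ if there are none).
Replacing $N$ by a small multiple, we can assume $D-N$ is ample, by Kodaira's lemma and the Nakai criterion.
Put $S=\phi_*h^*N$. Then $L$ is numerically trivial on $\Supp S$.

\medskip
\emph{Step 2.} We contract $S$ without changing $L$. Pick a rational $\epsilon>0$ with $(X,\Delta+\epsilon S)$ klt.
By Theorem \ref{t-B}(1), this pair has a log minimal model $Y$. Put $M=K_Y+\Delta_Y+\epsilon S_Y$. Let $V$ be a common resolution of $W$ and $Y$,
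with induced morphisms $\alpha\colon V\to X$, $\beta\colon V\to Y$ and $g\colon V\to Z$. Then
$\alpha^*(L+\epsilon S)=\beta^*M+E$ where $E\ge0$ is exceptional$/Y$. Define
$$
G:=\beta^*M-\alpha^*L=\epsilon\alpha^*S-E .
$$
As $-G$ is nef$/Y$ and $\beta_*G\ge0$, the negativity lemma gives $0\le G\le\epsilon\alpha^*S$.
In particular $\alpha^*L$ is numerically trivial on $\Supp G$. So for a general very ample divisor $H$ on $V$,
$$
(\alpha^*L)^2\cdot H>0,\qquad \alpha^*L\cdot G\cdot H=0,\qquad G^2\cdot H=\beta^*M\cdot G\cdot H\ge0 ,
$$
where the first inequality holds because $D^2>0$. By the Hodge index theorem $G|_H\equiv0$, and hence $G=0$.
Thus $\beta^*M=\alpha^*L\sim_\Q g^*D$, and $\alpha^*S$ is exceptional$/Y$.

\medskip
\emph{Step 3.} Each component of $g^*N$ is either exceptional$/X$ or the transform of a component of $S$. In both cases it is
exceptional$/Y$. Therefore
$$
M\sim_\Q\beta_*g^*(D-N).
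$$
As $D-N$ is ample, some multiple of $M$ is free wherever $\beta$ is an isomorphism. So its base locus has dimension at most one.

Let $T$ be a general hyperplane section of $Y$. It meets this base locus in a finite set, so the pullback of $M$ to the
normalization of $T$ is semi-ample by \ref{ss-semiample}. Hence $g^*D$ is semi-ample on the normalization of the birational transform $T_V\subset V$.
The image in $Y$ of a general fibre of $g$ is a curve, and $T$ meets it at points over which $\beta$ is an isomorphism.
Thus $T_V$ has positive degree on this fibre, and $T_V\to Z$ is surjective. By \ref{ss-semiample}, $D$ is semi-ample, and then so is $L$.
\end{proof}

For the remaining cases we use the Albanese morphism, following \cite{CTX} and \cite{BW}.

\begin{prop}\label{p-n=1}
If $n(L)\le1$, then $L$ is semi-ample.
\end{prop}
\begin{proof}
We first find a contraction $f\colon X\to Z$ and an ample $\Q$-divisor $D$ on $Z$ with $L\equiv f^*D$. If $n(L)=0$, let $Z$ be a point.
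If $n(L)=1$, let $f\colon X\bir Z$ be the nef reduction map to a smooth projective curve. It is a morphism, because a point of
indeterminacy would lie on all the general fibres, and these are closed and disjoint. Let $F$ be a very general fibre, and define
$c\in\Q$ by $(L-cF)\cdot A^2=0$. Since $L|_F\equiv0$ and $F|_F\equiv 0$, we have $(L-cF)^2\cdot A=L^2\cdot A\ge0$. The Hodge index theorem gives
$L\equiv cF$, and $c>0$ because $L\not\equiv 0$.

A multiple of $L-f^*D$ lies in $\Pic^0(X)$, so it is a pullback under the Albanese morphism $a\colon X\to\Alb(X)$.
The extremal rays of the face $L^\perp$ are $K_X+B$-negative. By Theorem \ref{t-cone} they are generated by rational curves,
and $a$ contracts rational curves. Hence $a$ contracts every $L$-trivial curve, so it factors through $f$.
It follows that $L\sim_\Q f^*D'$ with $D'\equiv D$, and $D'$ is ample.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
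\section{Proofs of the main results}\label{s-main}

\begin{proof}[Proof of Theorem \ref{t-bpf}]
By Theorem \ref{t-B}(1) we can assume $X$ is $\Q$-factorial. Let $P$ be the pullback of an ample divisor on $Z$. We are free
to add multiples of $P$ to $L$. Doing so, and enlarging $B$ slightly using Kodaira's lemma, we can assume
$L-(K_X+B)$ is ample. Write it as $2A$.

Let $\Gamma_1,\dots,\Gamma_r$ be curves generating the finitely many $K_X+B+A$-negative extremal rays.
If $L'-(K_X+B+A)$ is ample, then $L'$ is positive on all the other extremal rays. So such an $L'$ is nef exactly when
$$
L'\cdot\Gamma_i\ge0\quad\text{for } i=1,\dots,r.
$$
Since $L$ is nef$/Z$, this holds for $L+mP$ with $m\gg0$. Thus we can assume $L$ is nef, and forget $Z$.
The displayed conditions are rational linear inequalities and ampleness is an open condition. Hence $L$ is a convex combination of nef
$\Q$-divisors $L_j$ with $L_j-(K_X+B)$ ample. So we can assume $L$ is rational, and then perturb $B$ to make it rational too.

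Semi-ampleness of a $\Q$-divisor can be tested after extending the ground field, so we can assume $k$ is uncountable. If the extension
destroys $\Q$-factoriality, we repeat the first paragraph with rational coefficients. We are now in the setting of \ref{ss-setting}.
If $L$ is big, apply Theorem \ref{t-B}(2). Otherwise $n(L)\le2$ by Lemma \ref{l-non-big}, and we apply
Proposition \ref{p-n=2} or Proposition \ref{p-n=1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-contraction}]
By Remark \ref{r-cone}(1), the ray is $L^\perp$ for a nef $L$ with $L-(K_X+B)$ ample. Theorem \ref{t-bpf}, applied to
$(X,(1-\eta)B)$ for small $\eta>0$, shows that $L$ is semi-ample. The associated contraction $X\to T$ is the contraction of the ray.
Since the ray is over $Z$, the morphism $X\to Z$ factors through $T$.
\end{proof}

The next proposition is the only termination statement we need. The choice of $H$ follows \cite{HH} and \cite{Ko3}.
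Step 3 is a one-parameter case of the local argument for finiteness of models in \cite{BCHM}.

\begin{prop}\label{p-term}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair of dimension $3$ and $X\to Z$ a projective contraction. There is an ample
$\R$-divisor $H$ with the following property. For every $\epsilon\in(0,1)$, some finite sequence of $K_X+B+\epsilon H$-negative steps of
an LMMP$/Z$ on $K_X+B$ leads either to a Mori fibre space, or to a model on which the transform of $K_X+B+\epsilon H$ is nef$/Z$.
\end{prop}
\begin{proof}
Let $\mathbb K\subset\R$ be the countable field generated by the coefficients of $B$. Take ample Cartier divisors $H_j$ spanning $N^1(X)$.
Put $H=\sum h_jH_j$, where the $h_j>0$ are linearly independent over $\mathbb K$ and so large that $K_X+B+H$ is nef.

Fix $\epsilon$. By \ref{ss-perturb}(2) there are klt boundaries $\Delta_t\sim_\R B+tH$ for $t=\epsilon$ and $t=1$.
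Interpolating linearly, we get such $\Delta_t$ for all $t\in[\epsilon,1]$, and they are big. We write $J_t$ for
$K_X+B+tH$, and we use the symbols $J_t,\Delta_t,H,H_j$ also for the transforms on other models.

\medskip
\emph{Step 1.} We run the LMMP with scaling of $H$, starting with $X_1=X$ and $\lambda_0=1$. Suppose we have reached $X_i$, with $J_{\lambda_{i-1}}$
nef$/Z$ and $\lambda_{i-1}>\epsilon$. If $J_\epsilon$ is nef$/Z$, we stop. Otherwise let $\lambda_i\in(\epsilon,\lambda_{i-1}]$ be the least $t\ge\epsilon$ such that $J_t$ is nef$/Z$ on $X_i$.

The earlier steps were $J_\epsilon$-negative, so $(X_i,\Delta_\epsilon)$ is klt. By Remark \ref{r-cone}(2), there are only finitely many
$J_\epsilon$-negative extremal rays. So one of them, say $R_i$, is over $Z$ and satisfies $J_{\lambda_i}\cdot R_i=0$.
Then $H\cdot R_i>0$ and $J_0\cdot R_i<0$. Contract $R_i$ by Theorem \ref{t-contraction}. If the contraction is not birational, we have a Mori fibre
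space and we stop. Otherwise let $X_i\bir X_{i+1}$ be the divisorial contraction or flip given by Theorem \ref{t-B}(3).

By construction, $X_i$ is a weak lc model$/Z$ of $(X,\Delta_t)$ for every $t\in[\lambda_i,\lambda_{i-1}]$.
Assume that the process never stops. Then all but finitely many steps are flips.

\medskip
\emph{Step 2.} We show that $\lambda_{i+1}<\lambda_i$ whenever $X_i\bir X_{i+1}$ is a flip. Suppose $\lambda_{i+1}=\lambda_i$.
Take a flipped curve $\Gamma^+$ on $X_{i+1}$ and a curve $\Gamma$ generating $R_{i+1}$. The $1$-cycle
$$
\gamma=(J_0\cdot\Gamma^+)\,\Gamma-(J_0\cdot\Gamma)\,\Gamma^+
$$
has positive coefficients in $\mathbb K$. Both $J_0$ and $J_{\lambda_i}$ vanish on it, so $\sum h_j(H_j\cdot\gamma)=0$.
By linear independence, $H_j\cdot\gamma=0$ for all $j$. This is impossible, because the $H_j$ span $N^1(X_{i+1})$.

Thus the $\lambda_i$ eventually decrease strictly, to a limit $\lambda\in[\epsilon,1)$.

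\medskip
\emph{Step 3.} We find a single model $Y'$ which is a weak lc model$/Z$ of $(X,\Delta_t)$ for all $t\ge\lambda$ close to $\lambda$.
On $X$, the divisor $J_\lambda$ is pseudo-effective$/Z$, being the limit of the $J_{\lambda_i}$. Let $Y$ be a log minimal model$/Z$ of $(X,\Delta_\lambda)$.
By Theorem \ref{t-bpf} and \ref{ss-perturb}(3), there is a contraction $Y\to T/Z$ such that $J_\lambda$ is $\R$-linearly equivalent to the
pullback of an ample$/Z$ divisor on $T$.

Choose $s\in(\lambda,1)$ so close to $\lambda$ that $(Y,\Delta_s)$ is klt and $a(P,X,\Delta_s)\le a(P,Y,\Delta_s)$ for all prime
divisors $P$ on $X$. Since $J_s$ is pseudo-effective$/T$, the pair $(Y,\Delta_s)$ has a log minimal model $Y'$ over $T$.
On $Y'$, the divisor $J_\lambda$ is the pullback of the same divisor on $T$. So $(Y,\Delta_\lambda)$ and $(Y',\Delta_\lambda)$ have the same log discrepancies.
Consequently, for every prime divisor $P$ on $X$,
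$$
a(P,X,\Delta_t)\le a(P,Y',\Delta_t)
$$
holds for $t=\lambda$ and for $t=s$, hence for all $t\in[\lambda,s]$.

By Remark \ref{r-cone}(2), $Y'$ has finitely many $J_s$-negative extremal rays$/Z$. None of them is over $T$, so $J_\lambda$ is positive on each.
Therefore $J_t$ is nef$/Z$ on $Y'$ for all $t\ge\lambda$ close to $\lambda$, as required.

\medskip
\emph{Step 4.} For $i\gg0$, both $X_i$ and $Y'$ are weak lc models$/Z$ of $(X,\Delta_t)$ for all $t$ in the interval
$[\lambda_i,\lambda_{i-1}]$, which has positive length. By \ref{ss-models}, $(X_i,\Delta_t)$ and $(Y',\Delta_t)$ have the same log discrepancies
for these $t$. Log discrepancies are affine functions of $t$, so the same is true for $t=\lambda$. Hence the log discrepancies of
$(X_i,\Delta_\lambda)$ do not depend on $i\gg0$. But $X_i\bir X_{i+1}$ is a $J_\lambda$-negative flip, so it increases one of them.
This is a contradiction.
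\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Mfs}]
\emph{Step 1.} As in \cite{BW}, we begin by compactifying. Extend $X\to Z$ to a contraction $\overline X\to\overline Z$ of normal projective varieties such that
$X$ is the preimage of $Z$. Since $(X,B)$ is dlt, there is a log resolution $\phi\colon W\to\overline X$ of $\overline X$ and the closure of $B$
whose exceptional divisors meeting $\phi^{-1}X$ all have positive log discrepancy for $(X,B)$. Let $B_W$ be the transform of $B$ plus
the reduced exceptional divisor. Over $X$ we have $K_W+B_W=\phi^*(K_X+B)+E$, where $E\ge 0$ is exceptional and contains every exceptional divisor.

Apply Proposition \ref{p-term} to $(W,B_W)$ over $\overline X$, and let $H$ be the divisor it provides. As $\phi$ is birational, there is $G\ge0$ with
$H+G\sim_\R0/\overline X$. Choose $\epsilon$ so small that $E-\epsilon G$ has positive coefficient along every component of $E$.
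No Mori fibre space can occur over $\overline X$. So we reach a projective $\Q$-factorial dlt pair $(Y,B_Y)$, with $B_Y$ the transform of $B_W$,
such that $K_Y+B_Y+\epsilon H_Y$ is nef$/\overline X$.

Let $X'\subseteq Y$ be the preimage of $X$. The divisor $E_{X'}-\epsilon G_{X'}$ is nef$/X$ and its pushdown to $X$ is $\le0$.
By the negativity lemma it is $\le0$, so $E_{X'}=0$. Thus $X'\to X$ is small, and $K_{X'}+B_{X'}$ is the pullback of $K_X+B$.
If $X$ is $\Q$-factorial, then $X'=X$.

\medskip
\emph{Step 2.} Now apply Proposition \ref{p-term} to $(Y,B_Y)$ over $\overline Z$, and let $H'$ be the divisor it provides. Since $K_Y+B_Y$ is not
pseudo-effective$/\overline Z$, neither is $K_Y+B_Y+\epsilon' H'$ for small $\epsilon'>0$. This divisor therefore cannot become nef$/\overline Z$
after steps which are negative for it. So we obtain an LMMP$/\overline Z$ on $K_Y+B_Y$ which ends with a Mori fibre space.

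Restrict this LMMP over $Z$ and discard the steps which become isomorphisms. The remaining contractions are still extremal, because every divisor on
an open subset of a $\Q$-factorial variety extends to a $\Q$-Cartier divisor. The last contraction still has positive relative dimension.
We have thus found an LMMP$/Z$ on $K_{X'}+B_{X'}$ ending with a Mori fibre space of $(X',B_{X'})$ over $Z$.
As $X'\to X$ is small and crepant, it is also a Mori fibre space of $(X,B)$ over $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
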